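# The possible growth rates of marginally unstable linear switched systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, which functions occur as the worst-case growth up to time $t$ of a linear switched system with zero exponential growth rate. In both discrete and continuous time they are exactly the nondecreasing functions satisfying $f(2t)\le Cf(t)$. Each is realised by two nonnegative matrices in discrete time and by three generators in continuous time, and is attained at all times along a single trajectory. In particular, finite systems can be unbounded and yet grow arbitrarily slowly. We also find the exact order of growth of every member of Morris's three-dimensional family of irregularly growing systems.

## 1. Introduction

A bounded nonempty set $\mathsf A\subset M_d(\mathbb R)$ defines two switched systems.

* In *discrete time*, $x(n)=A(n)x(n-1)$ with $A(n)\in\mathsf A$.
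* In *continuous time*, $x'(t)=A(t)x(t)$, where $A(\cdot)$ is measurable with values in the convex hull of $\mathsf A$.

In either case, let $a(t)$ be the supremum of the Euclidean operator norms of the transition matrices $x(0)\mapsto x(t)$, and put
$$M(t)=\sup_{0\le s\le t}a(s).$$
In discrete time $a$ is defined on integers, and $a(n)=\sup\|A(n)\cdots A(1)\|$. We call the system *marginal* if $a(t)^{1/t}\to1$. In discrete time this says that the joint spectral radius is $1$. We write $f\lesssim g$ if $f\le Cg$ with $C$ independent of time, and $f\asymp g$ if $f\lesssim g\lesssim f$.

### Previous results

For a single matrix, $a(n)$ grows like an integer power of $n$. Guglielmi and Zennaro [GZ] obtained non-integer powers using infinite sets. In continuous time, Protasov [P] obtained arbitrarily slow growth using infinite sets, and sublinear growth using finite sets. For finite sets in discrete time the following was known.

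* Protasov and Jungers [PJ] found $3\times3$ pairs with $a(n)\lesssim n^{1/3}$, sharp along a subsequence. They asked whether a finite set can grow arbitrarily slowly (see [PJ, §5] and the conclusions of [M1]).
* Morris [M1, Theorem 1] showed that for any $\alpha_n,\beta_n\to\infty$ which are $o(n)$, there are $3\times3$ pairs with $a(n)=o(n)$, $\liminf a(n)/\alpha_n=0$ and $\limsup a(n)/\beta_n=\infty$. This holds for generic off-diagonal blocks. It controls $a(n)$ along two unspecified subsequences.
* Varney and Morris [VM] found a pair with $a(n)\asymp n^{1/3}$, and showed that the realisable rates are closed under products and maxima.
* Colbrook and Stepaniants [CS, §3] recently realised every power $n^\gamma$, $\gamma\ge0$, by a pair. This is the strongest realisation theorem I know of.
* In dimension two, a finite marginal set is bounded or grows linearly [M2].

### New results

A *growth function* is a nondecreasing function $f:[1,\infty)\to[1,\infty)$. It is *doubling* if $f(2t)\lesssim f(t)$. For an integer $k\ge1$, let $\mathcal F_k$ be the class of growth functions for which there are $C$ and $0\le\gamma<k$ with
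$$f(t)\le C(t/s)^\gamma f(s)\qquad(1\le s\le t).$$
A growth function is doubling if and only if it lies in some $\mathcal F_k$. If $f(t)/t$ is nonincreasing, then $f\in\mathcal F_2$.

A system *realises* $f$ if $a(t)\asymp f(t)$ for $t\ge1$ and, in addition, some single trajectory satisfies $\|x(t)\|\asymp f(t)$ for $t\geq 1$. A *Metzler* matrix is one with nonnegative off-diagonal entries.

**Theorem A.** *For a growth function $f$ the following are equivalent.*

1. *$f$ is doubling.*
2. *$f\asymp M$ for some marginal system, in discrete or continuous time.*
3. *$f$ is realised in discrete time by two nonnegative matrices.*
4. *$f$ is realised in continuous time by three Metzler matrices.*

*If $f\in\mathcal F_k$, then dimension $8k+2$ suffices in (3) and dimension $24k+6$ suffices in (4). Also, $f$ is realised in discrete time by three nonnegative matrices of dimension $4k+1$.*

For example, $\log t$, $\log\log t$, $\sqrt t\log t$ and $t/\log\log t$ all occur as growth rates of pairs.

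**Corollary 1.** *Let $\alpha,\beta$ be positive functions tending to infinity, with $\beta(t)=o(t)$. In both discrete and continuous time there are finite systems with either of the following behaviours.*

* (a) *$a(t)\to\infty$ and $a(t)=o(\alpha(t))$. In discrete time, three $5\times5$ matrices suffice.*
* (b) *$a(t)=o(t)$, $\liminf a(t)/\alpha(t)=0$, and one trajectory satisfies $\limsup\|x(t)\|/\beta(t)=\infty$. Two $18\times18$ matrices suffice in discrete time, and three $54\times54$ matrices in continuous time.*

Part (a) answers the question of Protasov and Jungers. Part (b) answers Question 3 of [M1]. It also proves the three growth assertions of the continuous-time Conjecture 1 of [M1].

Our second theorem sharpens Morris's theorem within his own family. Let $|\lambda|<1$, $\theta\in(0,2\pi)$ and $u,v\in\mathbb R^2$. Let $P=\operatorname{diag}(\lambda,-1)$, let $R$ be rotation by $\theta$, and set
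$$A_0=\begin{pmatrix}P&u\\0&1\end{pmatrix},\qquad A_1=\begin{pmatrix}R&v\\0&1\end{pmatrix}.\tag{1}$$
Put $c=(c_1,c_2)=(I-R)^{-1}v-(I-P)^{-1}u$, and
$$\delta_k=|\sin k\theta|,\qquad g_k=|c_1|\,\delta_k+|c_2|\,(1-\cos k\theta).$$

**Theorem B.** *For all values of the parameters, the pair (1) satisfies*
$$a(n)\asymp1+\Gamma(n),\qquad \Gamma(n)=\sup_{k\ge1}\;g_k\min\{n/k,\ \delta_k^{-2}\},$$
*where $0^{-2}=\infty$.*

In particular, the pair is bounded when $c=0$.

**Corollary 2.** *Suppose $c\ne0$. Put $\kappa=2/3$ if $c_2\ne0$, and $\kappa=1/3$ if $c_2=0$.*

* (a) *Let $\theta/\pi=p/q$ in lowest terms. If $p$ is odd and $c_2\neq0$, then $a(n)\asymp n$. Otherwise $a(n)$ is bounded.*
* (b) *If $\theta/\pi$ is irrational, then $a(n)=o(n)$ and $\limsup a(n)/n^\kappa>0$.*
* (c) *For Lebesgue almost every $\theta$, $\log a(n)/\log n\to\kappa$. If $\theta/\pi$ is badly approximable, then $a(n)\asymp n^\kappa$.*

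Part (c) answers Question 1 of [M1]. Parts (a) and (b) answer Question 2 of [M1] negatively: arbitrarily slow growth is impossible in this family. Section 6 also recovers Morris's Theorem 1 from Theorem B, with the explicit exceptional subspace $\{c_2=0\}$.

**Scope.** Theorem A classifies $M$, and hence all rates $a$ that are comparable to a nondecreasing function. I do not claim that $a\asymp M$ for every system, or that the dimensions are minimal. The last sentence of Morris's conjecture, on persistence under changes of the off-diagonal blocks in continuous time, is not proved here.

Clearly (3) and (4) each imply (2) in Theorem A. Sections 2, 3 and 4 prove (2)⇒(1), (1)⇒(3) and (1)⇒(4) respectively.

## 2. Every marginal system is doubling

We use the Dubnov–Ivanov–Nagata–Higman theorem [H]: *if an associative, non-unital algebra over a field of characteristic zero satisfies $x^d=0$ for all $x$, then every product of $2^d-1$ of its elements is zero.* Its connection with trace identities, used in the next lemma, is classical and due to Razmyslov and Procesi (see [Pr]).

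**Lemma 3.** *Let $N=2^d$. There is an identity, valid for all $X_1,\dots,X_N\in M_d(\mathbb R)$, that expresses $X_1\cdots X_N$ as a fixed finite linear combination of terms*
$$\operatorname{tr}(W_1)\cdots\operatorname{tr}(W_r)\,W_0,\qquad r\ge1.$$
*Here $W_0,\dots,W_r$ are words in the $X_i$ which together use each $X_i$ exactly once, and $W_1,\dots,W_r$ are nonempty.*

*Proof.* Take the free non-unital $\mathbb Q$-algebra on $x_1,\dots,x_N$, modulo the ideal generated by all $d$-th powers. Applying the theorem to this quotient gives
$$x_1\cdots x_N=\sum_j u_j\,p_j^d\,v_j,$$
where $u_j,p_j,v_j$ are noncommutative polynomials and the $p_j$ have no constant term.

By the Cayley–Hamilton theorem and Newton's identities, every $Y\in M_d(\mathbb R)$ satisfies
$$Y^d=\sum_{i=1}^d e_i(\operatorname{tr}Y,\dots,\operatorname{tr}Y^i)\,Y^{d-i},$$
where the $e_i$ are fixed polynomials without constant term. Substitute $x_i=s_iX_i$ with scalar variables $s_i$, and apply this formula to each $p_j^d$. After expansion, every term contains the trace of a nonempty word. Comparing coefficients of $s_1\cdots s_N$ gives the identity. ∎

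**Proof of (2)⇒(1).** Products of transition matrices are transition matrices, and their durations add. In a marginal system, every transition matrix $W$ therefore has spectral radius at most $1$. Hence $|\operatorname{tr}W|\le d$.

Put $q=1-1/(2N)$ and let $t\ge2N$. Consider a transition matrix $X$ of duration $s\in(qt,t]$. Since $s\ge N$, we can write $X=X_1\cdots X_N$, where each $X_i$ is a transition matrix of duration at least $s/(2N)$. Each word $W_0$ in Lemma 3 omits at least one $X_i$, so its duration is at most $qt$. Thus $\|X\|\le KM(qt)$, where $K\ge1$ depends only on $d$. It follows that
$$M(t)\le K\,M(qt)\qquad(t\ge2N).$$
Since $q^{2N}<1/2$, iteration gives $M(2t)\le K^{2N}M(t)$ for $t\ge2N$. For smaller $t$ we have $M(2t)\le M(4N)M(t)$. So $M$ is doubling, and so is any $f\asymp M$. ∎

## 3. Realisation in discrete time

We build maps $m\mapsto(1-\varepsilon)m+g$ with a small loss $\varepsilon$ and a small gain $g$, the mechanism behind [GZ] and [PJ]. The factorised reset matrix and the telescoping estimate below follow [CS]. The new ingredient is that losses and gains are indexed by all binary words, and a single real parameter, which encodes $f$, decides which words are profitable. Storing an arbitrary sequence in one real parameter of an automaton goes back to Rabin [R].

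Fix $f\in\mathcal F_k$ and put $t_j=(j+1)9^j$ for $j\ge0$. Note that $9\le t_{j+1}/t_j\le18$.

### 3.1 Encoding $f$

**Lemma 4.** *There are $\omega_1,\omega_2,\ldots\in\{0,1\}$ such that $h_j=9^{\omega_1+\dots+\omega_j}$ satisfies $f(t)\asymp h_j^k$, uniformly for $j\geq0$ and $t_j\le t\le t_{j+2}$.*

*Proof.* Let $F_j=\frac1k\log_9f(t_j)$. For $i\le j$ we have $t_j/t_i\le(j-i+1)9^{j-i}$. Since $\gamma<k$, there is a constant $C'$ with
$$0\le F_j-F_i\le j-i+C'.$$
Set $G_j=\min_{0\le i\le j}(F_i+j-i)$. Then $F_j-C'\le G_j\le F_j$, and
$$G_{j+1}=\min\{G_j+1,F_{j+1}\}\in[G_j,G_j+1].$$
So $\omega_j=\lfloor G_j\rfloor-\lfloor G_{j-1}\rfloor$ lies in $\{0,1\}$, and $\omega_1+\dots+\omega_j=F_j+O(1)$. This proves the claim at $t=t_j$. Doubling extends it to $[t_j,t_{j+2}]$. ∎

Let $\xi=\sum_{j\ge1}2\omega_j3^{-j}$, and let $\phi_i(x)=(x+2i)/3$ for $i=0,1$. For a binary word $w=w_1\dots w_m$, possibly empty, define
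$$x_w=\phi_{w_1}\circ\dots\circ\phi_{w_m}(1/2),\qquad \varepsilon_w=(x_w-\xi)^2,\qquad g_w=\prod_{i=1}^m9^{w_i-1}.$$
Let $j=j(w)$ be the length of the longest common prefix of $w$ and $\omega$. Then
$$\tfrac1{36}\,9^{-j}\le\varepsilon_w\le9^{-j},\qquad g_w\le9^{-i}h_i\quad(0\le i\le j).\tag{2}$$

To see the first estimate, write $x_w-\xi=3^{-j}(x'-\xi')$ by removing the common prefix. The point $\xi'$ lies in one of $[0,\frac13]$ and $[\frac23,1]$. The point $x'$ either equals $\frac12$ or lies in the other interval. So $\frac16\le|x'-\xi'|\le1$. The second estimate holds because the first $i$ factors of $g_w$ have product $9^{-i}h_i$, and the other factors are at most $1$.

### 3.2 The matrices

Let $b(x)=\big((1-x)^2,\ 2x(1-x),\ x^2\big)^T$, and define
$$S_0=\frac19\begin{pmatrix}9&6&4\\0&3&4\\0&0&1\end{pmatrix},\qquad S_1=\frac19\begin{pmatrix}1&0&0\\4&3&0\\4&6&9\end{pmatrix},$$
$$\ell=\big(1-\xi^2,\ \ 1+\xi(1-\xi),\ \ 1-(1-\xi)^2\big).$$
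The $S_i$ are column-stochastic and $\ell\ge0$. Direct expansion gives
$$S_i\,b(x)=b(\phi_i(x)),\qquad \ell\, b(x)=1-(x-\xi)^2.$$

Write vectors of $\mathbb R^{4k+1}$ as $(z_0;p_1,z_1;\dots;p_k,z_k)$, with $p_r\in\mathbb R^3$ and $z_r\in\mathbb R$. Write vectors of $\mathbb R^{k+1}$ as $(m_0,\dots,m_k)$. Define nonnegative linear maps as follows, where $1\le r\le k$:
$$\begin{aligned}
D_i&:\mathbb R^{4k+1}\to\mathbb R^{4k+1},&& z_0\mapsto z_0,\quad p_r\mapsto S_ip_r,\quad z_r\mapsto9^{i-1}z_r\quad(i=0,1);\\
V&:\mathbb R^{4k+1}\to\mathbb R^{k+1},&& m_0=z_0,\quad m_r=\ell p_r+z_r;\\
U&:\mathbb R^{k+1}\to\mathbb R^{4k+1},&& z_0=m_0,\quad p_r=m_r\,b(1/2),\quad z_r=m_{r-1}.
\end{aligned}$$
Put $E=UV$. We show that $\{D_0,D_1,E\}$ realises $f$.

The products $D_w=D_{w_1}\cdots D_{w_m}$ are uniformly bounded. The matrix $T_w=VD_wU$ acts by
$$m_0\mapsto m_0,\qquad m_r\mapsto(1-\varepsilon_w)m_r+g_wm_{r-1}.\tag{3}$$

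### 3.3 Upper bound

Let $t_J\le n<t_{J+1}$. Products without $E$ are bounded. Every other product of length $n$ has the form
$$D_{w'}\,U\,T_{w^{(L)}}\cdots T_{w^{(1)}}\,V\,D_{w''},\qquad \sum_{i=1}^L\big(|w^{(i)}|+1\big)\le n.$$
Write $\varepsilon_i$ and $g_i$ for the loss and gain of $w^{(i)}$. We claim that for every $s\le L$,
$$\sum_{i\le s}g_i\prod_{i<l\le s}(1-\varepsilon_l)\le45\,h_J.\tag{4}$$

If $j(w^{(i)})\le J$, then (2) gives $g_i\le36h_J\varepsilon_i$. These indices contribute at most $36h_J$, because
$$\sum_{i\le s}\varepsilon_i\prod_{i<l\le s}(1-\varepsilon_l)=1-\prod_{l\le s}(1-\varepsilon_l)\le1.$$

If $j(w^{(i)})>J$, then $|w^{(i)}|+1\ge J+2$. So there are at most $n/(J+2)<9^{J+1}$ such indices. Each has $g_i\le9^{-J-1}h_{J+1}$ by (2). Together they contribute at most $h_{J+1}\le9h_J$. This proves (4).

Now apply $T_{w^{(1)}},\dots,T_{w^{(L)}}$ in turn to a unit vector, and let $\mu_r$ be the largest value of $|m_r|$ that occurs. By (3) and (4),
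$$\mu_0\le1,\qquad \mu_r\le1+45h_J\,\mu_{r-1}.$$
Hence $a(n)\lesssim h_J^k\asymp f(n)$.

### 3.4 A trajectory attaining the bound

Start from $U(1,0,\dots,0)^T$ and perform stages $J=0,1,2,\dots$ in order. Stage $J$ applies $(ED_w)^q$, where $w=\omega_1\dots\omega_J$ and $q=9^J$. It takes $t_J$ steps. The trajectory is nonnegative, and $z_0=1$ throughout.

Each block $ED_w$ sends $Um$ to $UT_wm$. Here $\varepsilon_w\le1/q$ and $g_w=h_J/q$, so entrywise
$$T_w\ge(1-1/q)I+(h_J/q)Z,$$
where $Z$ is the shift $(m_0,\dots,m_k)\mapsto(0,m_0,\dots,m_{k-1})$. Let $J\ge k$. Using $\binom qk\ge(q/k)^k$ and $(1-1/q)^q\ge1/4$, we find that at the end of stage $J$,
$$m_k\ge\binom qk\Big(\frac{h_J}q\Big)^k\Big(1-\frac1q\Big)^{q-k}\ge\frac{h_J^k}{4k^k}.$$

At that moment the sum of the entries of $p_k$ equals $m_k$. This sum is unchanged by $D_0$ and $D_1$. Each of the $9^{J+1}$ applications of $E$ in stage $J+1$ multiplies it by at least $1-9^{-J-1}$. So it stays at least $h_J^k/(16k^k)$ throughout stage $J+1$.

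That stage lies within the time interval $[t_J,t_{J+2}]$, so Lemma 4 gives $\|x(n)\|\gtrsim f(n)$ there. The finitely many earlier times are covered by $z_0=1$. Thus $\{D_0,D_1,E\}$ realises $f$.

### 3.5 Reduction to two matrices

We use a prefix code, a variant of a standard device (compare [VM, §4]). On $(\mathbb R^{4k+1})^2$ define
$$B_0(x,y)=(D_0x+D_1y,\ 0),\qquad B_1(x,y)=(Ey,\ x).$$
A product of length $n$ sends $(x,0)$ or $(0,x)$ to a vector of the form $(Wx,0)$ or $(0,Wx)$. Here $W$ is a product of at most $n$ of the matrices $D_0,D_1,E$. So the pair has $a(n)\lesssim f(n)$.

The words $B_0$, $B_0B_1$ and $B_1B_1$ act on $(x,0)$ as $D_0$, $D_1$ and $E$ respectively. In the last two cases the intermediate state is $(0,x)$. So the pair has a nonnegative trajectory whose norm at time $n$ equals $\|x(m)\|$ for some $m$ with $\lfloor n/2\rfloor\le m\le n$. By doubling, the pair realises $f$. This proves (1)⇒(3), in dimension $8k+2$. ∎

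## 4. Realisation in continuous time

We simulate a discrete system while penalising fast switching. The penalty slows the system by exactly a logarithmic factor.

**Proposition 5.** *Suppose nonnegative matrices $A_1,\dots,A_m\in M_d(\mathbb R)$ realise a doubling function $F$ in discrete time, along a nonnegative trajectory $v_n=A_{\sigma_n}v_{n-1}$. Define Metzler matrices on $(\mathbb R^d)^3$ by*
$$L_0(x,y,z)=(z,\,-y,\,y-z),\qquad L_i(x,y,z)=(z-x,\,A_ix,\,-2z)\quad(1\le i\le m).$$
*Then the continuous-time system $\{L_0,\dots,L_m\}$ has a trajectory $X$ with*
$$a(t)\asymp\|X(t)\|\asymp F(t/\log t)\qquad(t\ge3).$$

*Proof. Upper bound.* Write $L_i=Q+H_i-I$, where
$$Q(x,y,z)=(z,0,-z),\qquad H_0(x,y,z)=(x,0,y+z),$$
$$H_i(x,y,z)=(0,\ y+A_ix,\ 0)\quad(i\ge1).$$
A switching law has the form $Q+H(s)-I$, with $H(s)$ in the convex hull of the $H_i$. By iterated variation of constants, its transition matrix is
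$$e^{-t}\sum_{N\ge0}\ \int_{0<s_1<\dots<s_N<t}e^{(t-s_N)Q}H(s_N)\,e^{(s_N-s_{N-1})Q}\cdots H(s_1)\,e^{s_1Q}\,ds.$$
The total weight is $e^{-t}\sum_N t^N/N!=1$. By convexity of the norm, it is therefore enough to bound all products
$$\Pi=e^{(t-s_N)Q}H_{i_N}\,e^{(s_N-s_{N-1})Q}\cdots H_{i_1}e^{s_1Q}.$$

For $u\in\mathbb R^d$ and $0\le\eta\le1$, write $[u]=(0,u,0)$ and $[u,\eta]=((1-\eta)u,0,\eta u)$. The factors of $\Pi$ act as follows.

| vector | $e^{sQ}$ | $H_0$ | $H_i$, $i\ge1$ |
|---|---|---|---|
| $[u]$ | $[u]$ | $[u,1]$ | $[u]$ |
| $[u,\eta]$ | $[u,e^{-s}\eta]$ | $[u,\eta]$ | $[(1-\eta)A_iu]$ |

Since $(x,y,z)=[x,0]+[y]+[z,1]$, it suffices to apply $\Pi$ to one of these three summands. If the bottom right rule is used at most once, the norm grows by a bounded factor.

Suppose that rule is used $n+1\ge2$ times. Between consecutive uses, the step $[u]\mapsto[u,1]$ occurs exactly once. So in the last $n$ uses we have $\eta=e^{-\tau_1},\dots,e^{-\tau_n}$, where the $\tau_j$ are the lengths of disjoint subintervals of $[0,t]$. The norm is therefore multiplied by at most a constant times
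$$F(n+1)\prod_{j=1}^n(1-e^{-\tau_j})\le F(n+1)\exp\Big(-\sum_{j=1}^n e^{-\tau_j}\Big)\le F(n+1)\exp\big(-ne^{-t/n}\big).$$
The last step is Jensen's inequality.

If $n\le2t/\log t$, this is $\lesssim F(t/\log t)$ by doubling. If $n>2t/\log t$, then $n\ge t^{3/4}$, and so $e^{-t/n}\ge t^{-1/2}\ge n^{-2/3}$. The bound is then at most $F(n+1)\exp(-n^{1/3})$, which is $O(1)$ because $F$ grows at most polynomially. Hence $a(t)\lesssim F(t/\log t)$.

*Lower bound.* Start from $X(0)=(v_0,0,0)$. In round $n\ge1$, use $L_{\sigma_n}$ for time $\tau_n=3\log(n+1)$, and then $L_0$ for the same time. The trajectory is nonnegative because the matrices are Metzler. Put
$$\pi_n=\prod_{j=1}^n(1-e^{-\tau_j})\big(1-(1+\tau_j)e^{-\tau_j}\big).$$
These products decrease to a limit $\pi_\infty>0$.

We show by induction that $x\ge\pi_nv_n$ entrywise at the end of round $n$. At time $s$ into the first half of round $n$, the equations and the induction hypothesis give
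$$x\ge e^{-s}\pi_{n-1}v_{n-1},\qquad y\ge(1-e^{-s})\pi_{n-1}v_n.$$
Let $y_*$ be the value of $y$ at the midpoint of the round. At time $s$ into the second half,
$$y=e^{-s}y_*,\qquad z\ge se^{-s}y_*,\qquad x\ge\big(1-(1+s)e^{-s}\big)y_*.$$
This completes the induction.

During the second half, $x+y+z$ is constant. So throughout round $n$,
$$\|X\|_1\ge\pi_\infty\min\{\|v_{n-1}\|_1,\|v_n\|_1\}\gtrsim F(n).$$
Round $n\ge2$ takes place at times $t\asymp n\log n$, so $n\asymp t/\log t$. Therefore $\|X(t)\|\gtrsim F(t/\log t)$. ∎

**Proof of (1)⇒(4).** Given $f\in\mathcal F_k$, let $F(s)=f(s\log(es))$. Since $\log(et)/\log(es)\le1+\log(t/s)$ for $1\le s\le t$, we have $F\in\mathcal F_k$.

Apply Proposition 5 to the pair from §3.5 that realises $F$. This gives three Metzler matrices of dimension $24k+6$. They realise $f$, because $F(t/\log t)\asymp f(t)$ by doubling, and the range $1\le t\le3$ affects only constants. Theorem A is proved. ∎

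**Proof of Corollary 1.** (a) Choose $s_1\ge1$ and $s_{j+1}\ge2s_j$ so that $\alpha\ge j^2$ on $[s_j,\infty)$. Let $f(t)=1+\#\{j:s_j\le t\}$. Then $f\to\infty$ and $f=o(\alpha)$. Also $f(t)\le f(s)+1+\log_2(t/s)$ for $s\le t$, so $f\in\mathcal F_1$. Apply Theorem A.

(b) Build a continuous $f$ with $f(1)=1$ in rounds $j=1,2,\dots$. In round $j$, first keep $f$ constant until an integer time at which $f(t)\le\min\{\alpha(t),t\}/j$. Then keep $f(t)/t$ constant until a later integer time at which $f(t)\ge j\beta(t)$. Both times exist, since $\alpha\to\infty$ and $\beta(t)=o(t)$.

The function $f$ is nondecreasing, and $f(t)/t$ is nonincreasing with limit $0$. So $f\in\mathcal F_2$, and Theorem A applies. ∎

## 5. Proof of Theorem B

The matrices (1) represent affine maps of $\mathbb R^2$. After conjugation by a translation, these maps are
$$T_0x=Px,\qquad T_1x=c+R(x-c).$$
Their linear parts have norm $1$. Hence $a(n)\asymp1+b_n$, where $b_n=\max\|T_{i_n}\cdots T_{i_1}(0)\|$. Since $T_1$ preserves distance to $c$, padding with powers of $T_1$ gives
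$$b_m\le b_n+2\|c\|\qquad(m\le n).\tag{5}$$
With $C=\cos k\theta$ and $S=\sin k\theta$, we also have
$$T_1^k(0)=(I-R^k)c=\big((1-C)c_1+Sc_2,\ \ -Sc_1+(1-C)c_2\big).\tag{6}$$

### Upper bound

Write a word of length $n$ as $W=T_1^{k_0}T_0T_1^{k_1}\cdots T_0T_1^{k_m}$, with $k_j\ge0$ and $\sum k_j\le n$. Let $\psi_0$ be a unit vector and define $\psi_{j+1}=PR^{-k_j}\psi_j$. Then
$$\langle\psi_0,W(0)\rangle=\sum_{j=0}^m\langle\psi_j,(I-R^{k_j})c\rangle.\tag{7}$$
Indices with $\psi_j=0$ form a final segment and contribute nothing, so we omit them from all sums.

Write $\psi_j=(p_j,y_j)$ and $\rho_j=\|\psi_j\|\le1$. Put $p_j'=p_j\cos k_j\theta+y_j\sin k_j\theta$. Then
$$p_{j+1}=\lambda p_j',\qquad (1-\lambda^2)(p_j')^2=\rho_j^2-\rho_{j+1}^2\le2\rho_j(\rho_j-\rho_{j+1}).$$
Telescoping gives $\sum (p_j')^2/\rho_j\le2/(1-\lambda^2)$. Since $\rho_{j+1}\ge\lambda^2\rho_j$, we have $p_{j+1}^2/\rho_{j+1}\le (p_j')^2/\rho_j$. The definition of $p'_j$ gives $\delta_{k_j}\rho_j\le2|p_j|+|p_j'|$. These three facts yield
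$$\sum_j p_j^2/\rho_j=O(1),\qquad\sum_j\delta_{k_j}^2\rho_j=O(1).\tag{8}$$

By the definition of $\Gamma$, and because $g_0=0$, we have $g_k\le\Gamma(n)(k/n+\delta_k^2)$ for all $k\ge0$. With (8), this gives
$$\sum_j\rho_jg_{k_j}\lesssim\Gamma(n).\tag{9}$$

By (6), the $j$-th term of (7) has modulus at most
$$\rho_jg_{k_j}+|c_2|\,|p_j|\,\delta_{k_j}+2|c_1|\,|p_j|.$$
The first terms are summed by (9). The second terms sum to $O(1)$, by (8) and the Cauchy–Schwarz inequality. For the third terms, $|p_{j+1}|\le|\lambda|(|p_j|+\delta_{k_j}\rho_j)$ gives
$$(1-|\lambda|)\sum_j|p_j|\le1+\sum_j\delta_{k_j}\rho_j.$$
Since $|c_1|\delta_k\le g_k$, (9) shows that they sum to $O(1+\Gamma(n))$. Hence $b_n\lesssim1+\Gamma(n)$.

### Lower bound

We show that $g_k\min\{n/k,\delta_k^{-2}\}\lesssim1+b_n$, uniformly in $k\ge1$. Fix a small $\delta_*>0$, depending only on $\lambda$ and $c$. If $\delta_k>\delta_*$ or $n<k+2$, the left side is $O(1)$. So assume $\delta_k\le\delta_*$ and $n\ge k+2$.

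Let $C,S$ be as in (6), and let $\sigma$ be the sign of $C$. Choose $s\in\{1,2\}$ with $(-1)^s=\sigma$, and put $\mu=\lambda^s$. The affine map $W=T_0^sT_1^k$ has linear part
$$B=\begin{pmatrix}\mu C&-\mu S\\ \sigma S&\sigma C\end{pmatrix},$$
with characteristic polynomial $t^2-(1+\sigma\mu)|C|\,t+\sigma\mu$.

When $|C|=1$, this polynomial has a simple root at $1$. Also $1-|C|\le\delta_k^2$ and $\|B\|\le1$. So for small $\delta_*$, the matrix $B$ has a real eigenvalue $\nu\in(0,1]$ with $1-\nu\lesssim\delta_k^2$. Reducing $\delta_*$ if necessary, we may assume that $\nu+\mu$, $\nu-\mu$ and $\nu-\mu C$ all lie in $[(1-|\lambda|)/2,\,2]$.

The functional
$$\zeta(x)=\frac{\sigma S}{\nu-\mu C}\,x_1+x_2$$
has uniformly bounded norm and satisfies $\zeta(Bx)=\nu\zeta(x)$. Thus $\zeta(Wx)=\nu\zeta(x)+e$. Using (6) and $S^2=(1-C)(1+C)$, we compute
$$e=\zeta\big(P^s(I-R^k)c\big)=\sigma\,\frac{c_2(1-C)(\nu+\mu)-c_1S(\nu-\mu)}{\nu-\mu C}.$$

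We claim that $|e|\gtrsim g_k$ when $\delta_*$ is small. There are three cases.

* If $c_1c_2=0$, at most one term is present, so there is no cancellation.
* If $c_1c_2\neq0$ and $C>0$, then $1-C\le\delta_*|S|$, so the $c_1$ term dominates.
* If $c_1c_2\neq0$ and $C<0$, then $1-C\ge1$ and $|S|\le\delta_*$, so the $c_2$ term dominates.

Take $r=\lfloor n/(k+2)\rfloor\ge n/(6k)$. The word $W^r$ has length at most $n$, and
$$|\zeta(W^r(0))|=|e|\sum_{l=0}^{r-1}\nu^l\gtrsim g_k\min\{n/k,\ \delta_k^{-2}\}.$$
Together with (5), this proves the lower bound. ∎

## 6. Consequences for Morris's family

**Proof of Corollary 2.** (a) The sequence $\delta_k$ takes finitely many values, so the terms of $\Gamma$ with $\delta_k\ne0$ are bounded. If $\delta_k=0$, then $q\mid k$ and $g_k=|c_2|(1-(-1)^{pk/q})$. Such a term can be nonzero exactly when $p$ is odd and $c_2\neq0$. In that case $\Gamma(n)\asymp n$.

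(b) For every $K$ we have $\Gamma(n)\lesssim n/K+\max_{k\le K}\delta_k^{-2}$, with a constant independent of $K$. So $a(n)=o(n)$.

Let $p_j/q_j$ be the continued fraction convergents of $\theta/\pi$. Then $|q_j\theta-p_j\pi|\asymp1/q_{j+1}$. Consecutive numerators are coprime, so at least one of any two is odd. For large $j$ with $p_j$ odd, we have $\delta_{q_j}\asymp1/q_{j+1}$ and $\cos q_j\theta<0$. Hence $g_{q_j}\gtrsim1$ if $c_2\ne0$, and $g_{q_j}\gtrsim1/q_{j+1}$ if $c_2=0$. Taking $k=q_j$ gives
$$\Gamma(n)\gtrsim n^\kappa\quad\text{at } n=q_{j+1}^3,\ \ p_j\text{ odd}.\tag{10}$$

(c) By the Borel–Cantelli lemma, almost every $\theta$ satisfies $\delta_k\gtrsim k^{-1-\eta}$ for every $\eta>0$. Put $m_k=\min\{n/k,\delta_k^{-2}\}$. Treating $k\ge n^{1/3}$ and $k<n^{1/3}$ separately gives $m_k\lesssim n^{2(1+\eta)/3}$. We always have $g_km_k\lesssim m_k$, and if $c_2=0$ then $g_km_k\le|c_1|\,m_k^{1/2}$. Therefore $\Gamma(n)\lesssim n^{\kappa(1+\eta)}$.

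The same Diophantine bound gives $q_{j+1}\lesssim q_j^{1+\eta}$. So the logarithms of consecutive times in (10) have ratio tending to $1$. Since $\Gamma$ is nondecreasing, $\log a(n)/\log n\to\kappa$.

If $\theta/\pi$ is badly approximable, we may take $\eta=0$. Consecutive times in (10) then have bounded ratio, so $a(n)\asymp n^\kappa$. ∎

**Recovering Morris's theorem.** Let $\alpha_n,\beta_n\to\infty$ be $o(n)$. Let $\Gamma^+_\theta$ and $\Gamma^-_\theta$ denote $\Gamma$ with $c=(1,1)$ and $c=(0,1)$ respectively. For fixed $n$, both are continuous in $\theta$, since the terms are continuous and tend to zero uniformly as $k\to\infty$. So the conditions
$$\liminf_n\frac{1+\Gamma_\theta^+(n)}{\alpha_n}=0,\qquad\limsup_n\frac{\Gamma^-_\theta(n)}{\beta_n}=\infty$$
each define a $G_\delta$ set. Both sets are dense by Corollary 2(a). As in [M1], Baire's theorem gives a dense $G_\delta$ set of $\theta\notin\pi\mathbb Q$ satisfying both conditions.

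Theorem B gives $a(n)\lesssim1+\Gamma_\theta^+(n)$ for all $(u,v)$, and $a(n)\gtrsim\Gamma_\theta^-(n)$ whenever $c_2\ne0$. Together with Corollary 2(b), this is [M1, Theorem 1], with exceptional subspace $\{c_2=0\}$ and with a set of angles independent of $\lambda$.

**Remark.** For $u=(a,b)$ and $v=r(\cos\phi,\sin\phi)$, the condition $c_2\ne0$ reads $b\sin\frac\theta2\ne r\cos(\frac\theta2-\phi)$. Theorem 2(ii) of the preprint [M1] has a sine on the right, because two entries of $A_1^q$ are interchanged in its proof. This does not affect the main theorem of that paper.

## References

[CS] M. J. Colbrook and G. Stepaniants, *Numerical Linear Algebra, Explained: Twenty Problem Resolutions*, arXiv:2611.40370 (2026).

[GZ] N. Guglielmi and M. Zennaro, *On the asymptotic properties of a family of matrices*, Linear Algebra Appl. 322 (2001).

[H] G. Higman, *On a conjecture of Nagata*, Proc. Cambridge Philos. Soc. 52 (1956).

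[M1] I. D. Morris, *Marginally unstable discrete-time linear switched systems with highly irregular trajectory growth*, arXiv:2111.10225.

[M2] I. D. Morris, *A stability dichotomy for discrete-time linear switching systems in dimension two*, arXiv:2301.06821.

[P] V. Yu. Protasov, *Linear switching systems with slow growth of trajectories*, Systems Control Lett. 90 (2016).

[PJ] V. Yu. Protasov and R. M. Jungers, *Resonance and marginal instability of switching systems*, Nonlinear Anal. Hybrid Syst. 17 (2015), 81–93.

[Pr] C. Procesi, *The invariant theory of $n\times n$ matrices*, Adv. Math. 19 (1976).

[R] M. O. Rabin, *Probabilistic automata*, Information and Control 6 (1963).

[VM] J. Varney and I. D. Morris, *On marginal growth rates of matrix products*, arXiv:2209.00449.
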